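\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\ep{\varepsilon}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The diameter of the final cluster in frozen percolation on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{BLN}, van den Berg, de Lima and Nolin studied a percolation process on the square lattice in which clusters stop growing once their diameter reaches $N$. They showed that, for $0<a<b<1$, the final cluster of the origin has diameter between $aN$ and $bN$ with probability bounded away from $0$.

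We determine, up to constant factors, the probability of every single value of the diameter below $N$. For $0\le k<N$ the diameter equals $k$ with probability of order $\pi(k,N)/(k+1)$, where $\pi(k,N)$ is the critical one-arm probability from distance $k$ to distance $N$. The origin freezes with probability of order $\pi(0,N)$.
\end{abstract}

\section{Introduction and statement of the main result}

We work on the square lattice, with vertex set $\Z^2$ and nearest-neighbour edges. Distances and diameters are measured in the norm $|x|=\max(|x_1|,|x_2|)$. The edges carry independent labels $\tau_e$, uniform on $(0,1)$.

Frozen percolation with parameter $N$ starts with no open edges. An open cluster of diameter at least $N$ is called \emph{frozen}, and so are its vertices. The edge $e$ opens at time $\tau_e$ if neither endpoint is frozen at that moment, and otherwise it never opens. We write $\cC^{(N)}$ for the cluster of the origin at time $1$.

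Aldous \cite{Al} constructed the analogous process with $N=\infty$ on the binary tree. Benjamini and Schramm observed that it has no counterpart on the square lattice (see \cite[Section 3]{BT}). This led van den Berg, de Lima and Nolin \cite{BLN} to the model with finite $N$, for which they proved
\begin{equation}\label{old}
\liminf_{N\to\infty}\P\big(\diam\cC^{(N)}\in(aN,bN)\big)>0\qquad(0<a<b<1).
\end{equation}
Kiss \cite{Ki} then showed that freezing takes place in the near-critical window, that the probability that the origin freezes tends to $0$, and that the left side of \eqref{old} tends to $1$ as $a\to0$ and $b\to1$. He worked on the triangular lattice and indicated the changes needed for the square lattice. Such statements are sensitive to the rules: van den Berg and Nolin \cite{BN} found a variant of the site model in which the origin freezes with probability bounded away from $0$.

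These results are qualitative, and they leave two questions.
\begin{itemize}
\item (1.) How does the probability in \eqref{old} depend on $a$ and $b$? What happens if the interval contains a single integer, or lies far below the scale $N$?
\item (2.) How fast does the probability that the origin freezes tend to $0$?
\end{itemize}

Theorem \ref{mainthm} answers both up to constant factors. Let $\pi(k,N)$ be the probability that, in ordinary bond percolation with parameter $1/2$, an open path joins $[-k,k]^2$ to the boundary of $[-N,N]^2$.

\begin{thm}\label{mainthm}
There are constants $0<c<C<\infty$ such that, for all sufficiently large $N$ and all integers $0\le k<N$,
\begin{equation}\label{main1}
c\,\frac{\pi(k,N)}{k+1}\le\P\big(\diam\cC^{(N)}=k\big)\le C\,\frac{\pi(k,N)}{k+1},
\end{equation}
and
\begin{equation}\label{main2}
c\,\pi(0,N)\le\P\big(\diam\cC^{(N)}\ge N\big)\le C\,\pi(0,N).
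\end{equation}
\end{thm}

Write $\asymp$ for equality up to absolute constant factors. Summing \eqref{main1} gives $\P(\diam\cC^{(N)}\le k)\asymp\pi(k,N)$, and the following sharp form of \eqref{old}. Whenever $0\le a<b\le1$ and $(b-a)N\ge2$,
$$\P\big(\diam\cC^{(N)}\in(aN,bN)\big)\asymp(1-a/b)\,\pi(bN,N).$$
Here $a$ and $b$ may depend on $N$. In particular, every subsequential limit law of $\diam\cC^{(N)}/N$ is equivalent to Lebesgue measure on $(0,1)$. For diameters $k\ge N$ we obtain only the total mass \eqref{main2}.

The proof uses neither conformal invariance nor the value of the one-arm exponent. The factor $\pi(k,N)$ is the cost of having a frozen vertex at distance about $k$. The factor $1/k$ comes from the leftmost and rightmost vertices of the cluster: there are about $k^3$ possible pairs, and we show that a prescribed extreme vertex costs $k^{-2}$, whatever the freezing times of the clusters around it.

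Several ideas come from earlier work. Kiss \cite{Ki} identified the two possible causes of late freezing, namely bottlenecks and diameters close to $N$. Spirals were used to compare arm exponents by Beffara and Nolin \cite{BeN}. The lower bounds build on the chamber constructions of \cite{BLN,BN}.

\section{Proof of Theorem \ref{mainthm}}

\subsection{Notation and known estimates}

Let $B_w(r)=\{x:|x-w|\le r\}$ and $A_w(r,R)=B_w(R)\setminus B_w(r)$, viewed as induced subgraphs. We omit $w$ when it is $0$, and we ignore the rounding of radii. A box around an edge is centred at one of its endpoints. For a set $W$ of vertices, $\partial W$ is the set of edges with exactly one endpoint in $W$. The \emph{last vertex} of a finite set is the highest of its rightmost vertices. The letters $c,C$ denote positive constants which may change from line to line.

An edge is \emph{$t$-open} if $\tau_e\le t$ and \emph{$t$-closed} otherwise. The $t$-open edges form ordinary percolation, with law $\P_t$, and their components are the \emph{$t$-clusters}. Closed paths are always dual paths. The set of vertices frozen at time $t$ is $F_t$.

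An \emph{arm} of an annulus is a path in it between its two boundaries. Let $\cA_4(r,R)$, $\cA_5(r,R)$ and $\cA_6(r,R)$ be the events that $A(r,R)$ has disjoint open ($o$) and closed ($c$) arms in the cyclic orders $ococ$, $ococc$ and $occocc$. Let $\cH(r,R)$ be the event that it has three arms, in the order $coc$, in the half-plane $x_1\le r+1$. Events attached to an empty annulus are taken to be certain. Put $\pi_4(r,R)=\P_{1/2}(\cA_4(r,R))$ and $\pi_4(R)=\pi_4(1,R)$.

We use the Harris, BK and Reimer inequalities \cite{Gr,Re}, and the following facts from Kesten's near-critical theory \cite{Ke}. They are surveyed in \cite{No}; for (F3) on the square lattice see Theorem 24 and Remark 26 there. There are numbers $p_n\in(1/2,1)$, non-increasing in $n\ge1$, at which the characteristic length is of order $n$. Put $q_n=1-p_n$. Uniformly in $1\le r\le R\le n$ and $p\in[q_n,p_n]$:
\begin{itemize}
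\item (F1) The RSW bounds hold under $\P_p$, for open and for closed crossings, at scales up to any fixed multiple of $n$.
\item (F2) The $\P_p$-probability of an open arm in $A(r,R)$, and that of a closed arm, are $\asymp\pi(r,R)$. Also $\P_p(\cA_4(r,R))\asymp\pi_4(r,R)$. For $r\le s\le R$ we have $\pi(r,s)\pi(s,R)\asymp\pi(r,R)$, and likewise for $\pi_4$. Moreover
\begin{gather*}
c(r/R)^{1/2}\le\pi(r,R)\le C(r/R)^c,\qquad \pi_4(r,R)\ge c(r/R)^{2-c},\\
(p_n-1/2)\,n^2\pi_4(n)\asymp1.
\end{gather*}
\item (F3) $\P_p(\cA_5(r,R))+\P_p(\cH(r,R))\le C(r/R)^2$.
\item (F4) For $m\ge n$, the probability that $A(n,m)$ has a $q_n$-open or a $p_n$-closed arm is at most $Ce^{-cm/n}$.
\item (F5) Consider the \emph{cross} formed by the bars $[-3R,3R]\times[-R,R]$ and $[-R,R]\times[-3R,3R]$, with $R$ large. An edge of $B(R/2)$ is a \emph{junction} if its endpoints are joined to the two ends of the horizontal bar by open paths in that bar, and its dual edge is joined to the two ends of the vertical bar by closed paths in that bar. A given edge is a junction with probability at least $c\pi_4(R)$. With probability at least $c$, some closed edge is a junction.
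\end{itemize}
The first part of (F5) is arm separation. The second follows from it by the usual second moment computation, as in \cite[Lemma 3.3]{BN}.

\subsection{Deterministic lemmas}

We record three consequences of planar duality.
\begin{itemize}
\item (D1) Two disjoint arms cut an annulus into two sectors. If $W$ contains one arm and is disjoint from the other, each sector contains a dual arm made of edges of $\partial W$.
\item (D2) Let a self-avoiding path $\gamma$ cut a box into two sides. If an initial part of $\gamma$ lies in $W$ and the rest lies outside $W$, each side contains a dual path, made of edges of $\partial W$, from the edge where $\gamma$ leaves $W$ to the boundary of the box.
\item (D3) Let $\gamma$ cut $B(R)$ into two sides and visit $B(r)$. Suppose that $\gamma$ avoids a set $F$, that the edges of $\partial F$ in $A(r,R)$ are closed, and that $F$ contains an open arm of $A(r,R)$ on each side of $\gamma$. Then $\cA_6(r,R)$ occurs.
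\end{itemize}
For (D3), apply (D1) in the four sectors between the open arms and the two ends of $\gamma$.

Fix $q\le v$, and call $e$ \emph{wild} if $q<\tau_e\le v$. Four \emph{mixed arms} are four non-crossing arms which are alternately $v$-open and $q$-closed. A wild edge $e$ is \emph{$\ell$-important} if $A_e(2,\ell)$ has four mixed arms.

\begin{lem}\label{reroute}
Let $\sigma$ be a self-avoiding $v$-open path in a set $F$, with the fewest wild edges among such paths with the same ends. Let $e$ be a wild edge of $\sigma$. If the edges of $\partial F$ in $B_e(\ell)$ are $q$-closed, and both parts of $\sigma\setminus e$ reach the boundary of $B_e(\ell)$, then $e$ is $\ell$-important.
\end{lem}

\begin{proof}
A $q$-open path in $B_e(\ell)$ between the two parts would lie in $F$, and would bypass $e$ without using a wild edge. So there is no such path, and (D1) gives the two closed arms.
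\end{proof}

We call such a path $\sigma$ \emph{minimal}. The next lemma will let us replace a frozen set $F$ by a union $F'$ of $q$-clusters. It says that a path can escape from a hole $W$ of $F$, while avoiding $F'$, only at a place with six arms.

\begin{lem}\label{leak}
Let $B=B_w(\rho)$, with $\rho\ge30\ell\ge30$. Let $F'\subset F$ and $W\subset W^+$ satisfy $W\cap F=W^+\cap F'=\emptyset$. Suppose that:
\begin{itemize}
\item (i) $F'\cap B$ is a union of $q$-clusters of $B$, each meeting the boundary of $B$.
\item (ii) $W$ is connected and not contained in $B$. Every dual path in $B$ of diameter at least $\ell$, made of edges of $\partial W$, crosses an edge with an endpoint in $F$.
\item (iii) Every $x\in F\cap B$ adjacent to $W$ is joined to $F'$ by a path $\lambda_x\subset F$ of diameter at most $3\ell$, which lies in $W^+$ except for its final vertex.
\item (iv) $w$ is joined to $W$ by a path in $W^+$ of diameter at most $4\ell$. It is joined to the boundary of $B$ by a path which, after $w$, avoids $F'\cup W^+$.
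\end{itemize}
Then $\cA_6$ occurs in $A_w(25\ell,\rho)$ at parameter $q$.
\end{lem}

\begin{proof}
Concatenate a path in $W$ coming from the boundary of $B$, the short path in (iv) (stopped at its first visit to $W$, and reversed), and the long path in (iv). The resulting path $\gamma$ avoids $F'$ and cuts $B$ into two sides.

By (D2) and (ii), each side contains an edge from $W$ to some $x\in F\cap A_w(10\ell,20\ell)$. The path $\lambda_x$ misses the first part of $\gamma$ because it lies in $F$. It misses the second part because it stays outside $B_w(6\ell)$, and the third because it lies in $W^+\cup F'$. So each side contains a vertex of $F'\cap B_w(24\ell)$. By (i), each side contains a $q$-open arm in $F'$, and (D3) applies.
\end{proof}

\subsection{Three estimates for ordinary percolation}

The first estimate is a version of the stability of mixed arms, see \cite{DSV,GPS}. We include its short proof.

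\begin{lem}\label{important}
There is $c_0>0$ such that, for $(q,v)=(q_n,p_n)$ and $1\le\ell\le cn$, a given edge is $\ell$-important with probability at most $C\ell^{-2}(\ell/n)^{c_0}$. Also $v-q\le Cn^{-c_0}$.
\end{lem}

\begin{proof}
By (F2), $(v-q)b^2\pi_4(b)\le C(b/n)^{c_0}$ for $1\le b\le n$. Let $f(a,b)$ be the probability of four mixed arms in $A(a,b)$. It suffices to show that $f(a,b)\le C_1\pi_4(a,b)$ for $2\le a\le b\le cn$. This is clear for $b\le16a$. We use induction on $b$ and, for fixed $b$, downward induction on $a$.

Fix the two closed arms and take minimal open arms between them. If these have no wild edge in $A(4a,b/4)$, then $\cA_4(4a,b/4)$ occurs at parameter $q$. Otherwise, by Lemma \ref{reroute}, some edge at a distance $d\in[4a,b/4]$ from $0$ is $(d/4)$-important. By independence,
\begin{align*}
f(a,b)&\le C\pi_4(a,b)+C(v-q)\sum_{4a\le d\le b/4}d\,f(2,d/4)\,f(a,d/2)\,f(2d,b)\\
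&\le\big(C+CC_1^3(b/n)^{c_0}\big)\pi_4(a,b).
\end{align*}
This closes the induction if $C_1$ is large and $b/n$ is small.
\end{proof}

Reimer's inequality bounds the probability of $\cA_6(r,R)$ by $C(r/R)^2\pi(r,R)$. We need a strict improvement.

\begin{lem}\label{six}
There is $\kappa\in(0,1/4)$ such that, for $1\le r\le R\le n$ and $p\in[q_n,p_n]$,
$$\P_p(\cA_6(r,R))\le C(r/R)^{2+2\kappa}\pi(r,R).$$
\end{lem}

\begin{proof}
Assume that $R/r$ is large. Fix a lattice path $\Gamma$ across $A(r,R)$, and let $D(a,b)$ be the event that $A(a,b)$ has a closed arm which does not cross $\Gamma$. We first show that
\begin{equation}\label{slit}
\P_p(D(r,R))\le C\pi(r,R)/\log(R/r).
\end{equation}

Let $s=8^ir\le R/8$, and choose a part of $\Gamma$ that crosses $A(2s,4s)$. Take two disjoint spiral corridors across this annulus, which make three turns in the direction opposite to the winding of that part. Require an open crossing of the first corridor. Require also closed circuits in $A(s,2s)$ and $A(4s,8s)$, joined by a closed path through the second corridor.

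The winding angles of two non-crossing arms differ by at most one turn. So the open spiral rules out $D(2s,4s)$. The closed paths join any closed arms of $A(r,2s)$ and $A(4s,R)$. By RSW, independence and Harris' inequality, the event
$$D(r,2s)\cap D(2s,4s)^c\cap D(4s,R)\cap\{A(r,R)\text{ has a closed arm}\}$$
therefore has probability at least $c\,\P_p(D(r,R))$. These events are disjoint for different $s$, which gives \eqref{slit}.

For a possible open crossing cluster $O$ of $A(r,R)$, let $E_1(O)$ be the event that some closed arm visits no face incident to $O$. Let $E_2(O)$ be the event that, in addition, some open arm avoids $O$. Both are independent of the event that $O$ is a cluster. On $\cA_6$, let $O$ be the cluster of one of the open arms. The two neighbouring closed arms separate it from the other three arms, which make $E_1(O)$ and $E_2(O)$ occur disjointly. Further, if $O$ is a crossing cluster and $E_2(O)$ occurs, then $\cA_5$ occurs by (D1).

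Let $Z$ be the number of crossing clusters. Reimer's inequality and \eqref{slit}, summed over $O$, give
$$\P_p(\cA_6(r,R))\le\frac{C\pi(r,R)}{\log(R/r)}\;\E_p\big[Z;\,\cA_5(r,R)\big].$$
If $\cA_5$ occurs and $Z\ge j+2$, there are $j$ further disjoint open arms. By Reimer's inequality this has probability at most $2^{-j}\P_p(\cA_5)$, so the expectation is at most $C(r/R)^2$.

Finally, cut $A(r,R)$ into annuli of a large fixed ratio $M_0$ and multiply these bounds. Beyond $(r/R)^2\pi(r,R)$ we gain a factor $C/\log M_0<1/2$ for each annulus.
\end{proof}

We turn to the extreme points of holes. A subset of a box or annulus $G$ is \emph{anchored} if it is a union of open clusters of $G$, each meeting the boundary of $G$. Define two events.
\begin{itemize}
\item $T_0(R)$: for some anchored $F\subset B(R)$, a component of $B(R)\setminus F$ meets the boundary of $B(R)$ and has last vertex $0$.
\item $T(r,R)$: for some anchored $F\subset A(r,R)$ containing an open arm, a component $U$ of $A(r,R)\setminus F$ crosses the annulus and lies in $\{x_1\le r\}$.
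\end{itemize}
Restricting $F$ shows that $T(r,R)\subset T(r',R')$ for $r\le r'\le R'\le R$.

\begin{lem}\label{tip}
For $1\le r\le R\le n$, $p\in[q_n,p_n]$ and $\ep>0$,
$$\P_p(T_0(R))\le CR^{-2},\qquad \P_p(T(r,R))\le C_\ep(r/R)^{2-\ep}.$$
\end{lem}

\begin{proof}
\emph{Step 1: counting extreme points.} Let $K$ be a large constant, and put $R_0=R/2$, $R_1=R_0/K$, $R_2=R_1/K$. Let $\mathcal K$ be the family of open clusters of $B(R_0)$ which meet both $B(R_1)$ and the boundary of $B(R_0)$. For each union $F^*$ of members of $\mathcal K$, consider the components of $B(R_1)\setminus F^*$ which meet both $B(2R_2)$ and the boundary of $B(R_1)$. Let $\Xi$ be the set of the last vertices of all these components, over all $F^*$.

Let $Z_1$ be the maximal number of disjoint open arms in $A(R_1,R_0)$, and $Z_2$ that of disjoint closed arms in $A(2R_2,R_1)$. By (D1), $|\Xi|\le2^{Z_1}(1+Z_2)$. The BK inequality gives $\P_p(Z_i\ge j)\le(CK^{-c})^j$. So $\E_p|\Xi|^2\le C$ if $K$ is large.

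If the translate of $T_0(R)$ occurs at $y\in B(R_2)$, then $y\in\Xi$. Summing over $y$ proves the first bound.

\smallskip
\emph{Step 2: filling in the inner box.} Assume $\mu:=R/r\ge K^4$. Let $\cQ$ be the union, over $r\le s\le s'\le Kr$, of the events
$$\big(\cA_5(r,s)\cup\cH(r,s)\big)\cap\cA_5(s,s')\cap\cA_5(s',Kr).$$
Rounding $s$ and $s'$ to powers of $2$ and using (F3), we get $\P_p(\cQ)\le CK^{-2}\log^2K$, with $C$ independent of $K$. We claim:
\begin{equation}\label{claim}
\begin{gathered}
\text{if $T(r,R)\setminus\cQ$ occurs at $y\in B(R_2)$,}\\
\text{then $|y_1-\xi_1|\le Kr+1$ for some $\xi\in\Xi$.}
\end{gathered}
\end{equation}

Take $F$ and $U$ as in the definition of $T$, and a crossing cluster $O\subset F$. Let $s\ge r$ be minimal such that all other clusters of $A_y(r,R)$ meeting the inner boundary lie in $B_y(s)$. If $s>r$, one of them contains an arm of $A_y(r,s)$. If this cluster lies in $U$, then (D1), applied to this arm and to a straight arm to the right of $y$, gives $\cH(r,s)$. Otherwise the cluster is disjoint from $U$, and (D1), applied to arms in it, in $U$ and in $O$, gives $\cA_5(r,s)$. Since $\cQ$ fails, $s<Kr$.

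Let $F^*$ be the union of the members of $\mathcal K$ that meet a cluster in $F$ reaching the outer boundary of $A_y(r,R)$. By the choice of $s$, the sets $F^*$ and $F$ agree on $B(R_1)\setminus B_y(s)$. The set $U$ contains a path in this region from distance $Kr+1$ of $y$ to the boundary of $B(R_1)$. Let $V$ be the component of $B(R_1)\setminus F^*$ containing it. To prove \eqref{claim} it is enough to show that $V\subset U\cup B_y(Kr)$.

Suppose not. A path in $V$ can pass from $U$ to its complement only through $B_y(s)$. Hence $A_y(s,Kr)$ has an arm $\gamma'$ avoiding $F\cup U$. It also has an arm $\gamma\subset U$ and an open arm in $O$. Consider the sector between $\gamma$ and $\gamma'$ that does not contain the latter arm. By (D1) it contains a dual arm of edges of $\partial U$, and so it contains vertices of $F$ at every distance in $(s,Kr]$ from $y$. Each of them is joined to the inner or the outer boundary by an open path in $F$, inside the sector.

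Let $s'$ be the largest distance reached by such paths from the inner boundary. Then $F$ has open arms of $A_y(s,s')$ and of $A_y(s',Kr)$ in this sector. By (D1) both annuli have six arms, so $\cQ$ occurs. This contradiction proves \eqref{claim}.

\smallskip
\emph{Step 3: a bootstrap.} Let $g(\mu)$ be the supremum of $\P_p(T(r,\mu r))$ over the allowed $r,n,p$. We show that if $g(\mu)\le C\mu^{-h}$ with $0\le h<1$, then $g(\mu)\le C\mu^{-\beta}$ for every $\beta<1+h$. Applying this twice, starting from $h=0$, proves the lemma.

Consider the grid $r\Z^2\cap B(R_2)$. For one of its vertical lines, let $Y$ be the number of grid points on it at which $T(r,R)$ occurs. Take points $y^1,\dots,y^j$ on this line, and put $d_1=R$ and $d_i=\min_{i'<i}|y^i-y^{i'}|$. From $A_{y^i}(r,d_i/3)$ remove, for each $i'>i$, the radii between $\frac23|y^{i'}-y^i|$ and $\frac43|y^{i'}-y^i|$. The remaining annuli, over all $i$, are disjoint. So the probability that $T(r,R)$ occurs at all $j$ points is at most $C_j\prod_i(1+d_i/r)^{-h}$. Summing over $y^j,\dots,y^1$ in turn gives $\E_pY^j\le C_j\mu^{j(1-h)}$. Hence, for $j\ge2$, the maximum $Y^*$ of $Y$ over the lines has $L^2$ norm at most $C_j\mu^{1-h+1/j}$.

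By \eqref{claim}, $T(r,R)\setminus\cQ$ occurs at no more than $CK|\Xi|Y^*$ grid points, out of at least $c_K\mu^2$. By Cauchy--Schwarz its probability is at most $C_{K,j}\mu^{-\beta}$, where $\beta=1+h-1/j$. Since $\cQ$ is independent of $T(Kr,R)$,
$$g(\mu)\le CK^{-2}(\log K)^2\,g(\mu/K)+C_{K,j}\,\mu^{-\beta}.$$
Choose $K$ with $CK^{\beta-2}\log^2K\le1/2$ and iterate.
\end{proof}

\subsection{Sets that freeze at unknown times}

A subset $F$ of a box $B$ is \emph{$n$-admissible} if the edges of $\partial F$ in $B$ are $q_n$-closed, and every vertex of $F$ is joined to the boundary of $B$ by a $p_n$-open path in $F$. This property is preserved when $n$ is decreased and when $F$ is restricted to a smaller box.

By the BK inequality we can fix $j_0\ge2$ such that, for large $M$ and $Mr\le n$, the probability of $j_0$ disjoint $q_n$-closed arms in $A(r,Mr)$ is at most $M^{-4}$.

\begin{lem}\label{one}
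For every large $M$ there is $K>M$ with the following property. For each annulus $A=A_w(r,Mr)$ with $r\ge K$, there are events $\cT(A)$ and $\cN(A)$, determined by the labels in $A$, such that
$$\P(\cT(A))\le C_\ep M^{-2+\ep/2},\qquad \P(\cN(A))\le CM^{-2-2\kappa}\pi(r,Mr)$$
for every $\ep>0$, with constants independent of $M$. Both events occur if $A$ has $j_0$ disjoint $q_{Kr}$-closed arms.

Further, let $F$ be $Kr$-admissible in $B_w(Mr)$. Let $W$ be connected and disjoint from $F$, and let it meet $B_w(r)$ and the boundary of $B_w(Mr)$. Suppose that each edge of $\partial W$ in $B_w(Mr)$ is $p_{r/K}$-closed or has an endpoint in $F$.
\begin{itemize}
\item (i) If $W\subset\{x_1\le w_1+r\}$, then $\cT(A)$ occurs.
\item (ii) If an edge of $B_w(r)$ joins $W$ to a connected set $W'$ which avoids $W\cup F$ and meets the boundary of $B_w(Mr)$, then $\cN(A)$ occurs.
\end{itemize}
\end{lem}

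\begin{proof}
Take $w=0$, $(q,v)=(q_{Kr},p_{Kr})$ and $\ell=\eta r$, with $\eta$ small. Put $A'=A(2r,Mr/2)$ and $A''=A(4r,Mr/4)$. Let $\mathcal B$ be the event that at least one of the following holds:
\begin{itemize}
\item $A$ has $j_0$ disjoint $q$-closed arms;
\item $\cA_6$ occurs at parameter $q$ in $A_x(25\ell,r/4)$ for some $x\in A''$;
\item $A$ contains a $p_{r/K}$-closed path of diameter at least $\ell$;
\item $A'$ contains an $\ell$-important edge.
\end{itemize}
By Lemma \ref{six} (on a grid of mesh $\ell$), (F4) and Lemma \ref{important},
$$\P(\mathcal B)\le M^{-4}+CM^2\eta^{2\kappa}+C(MK)^2e^{-c\eta K}+C(M/\eta)^2K^{-c_0}.$$
Choose $\eta$ and then $K$ so that this is at most $2M^{-4}$. Define, at parameter $q$,
$$\cT(A)=\mathcal B\cup T(4r,Mr/4),\qquad \cN(A)=\mathcal B\cup\cA_6(3r,Mr/2).$$
The probability bounds follow from Lemmas \ref{six} and \ref{tip}.

Assume now that $\mathcal B$ fails. For $x\in F$, let $\sigma_x$ be a minimal path in $F$ from $x$ to the boundary of $B(Mr)$. By Lemma \ref{reroute},
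\begin{equation}\label{short}
\text{if $e\in\sigma_x$ is a wild edge of $A'$, the part of $\sigma_x$ before $e$ lies in $B_e(\ell)$.}
\end{equation}
In particular, if $|x|\le2r$, then $\sigma_x$, stopped at distance $Mr/2$, ends with a $q$-open arm of $A(3r,Mr/2)$.

For (ii), take a path $\gamma$ cutting $B(Mr/2)$ which runs in $W$ up to the given edge, and in $W'$ after it. By (D2), each side contains a dual path of edges of $\partial W$ across $A(r,2r)$. This path is not $p_{r/K}$-closed, so each side contains some $x\in F\cap B(2r)$. The paths $\sigma_x$ avoid $\gamma$, and (D3) gives $\cA_6(3r,Mr/2)$.

For (i), let $F'$ be the set of vertices of $F\cap A'$ joined to the boundary of $A'$ by a $q$-open path in $A'$. Then $F'\cap A''$ is anchored. By (D1), $\partial W$ contains a dual arm of $A(r,2r)$. So $F$ meets $B(2r)$, and $F'$ contains an open arm of $A''$.

For $x\in F\cap A(3r,Mr/3)$, let $\lambda_x$ be $\sigma_x$ stopped at its first visit to $F'$. By \eqref{short} its diameter is at most $3\ell$. Let $W^+$ be the union of $W$ and the paths $\lambda_x$, without their final vertices, for those $x$ adjacent to $W$. Then $W^+\subset\{x_1\le r+4\ell\}$.

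Suppose that a path in $A''\setminus F'$ goes from $W$ to $\{x_1>4r\}$. Lemma \ref{leak}, with $\rho=r/4$, applies at its final visit to $W^+$, and shows that $\mathcal B$ occurs. So there is no such path. Since $W$ crosses $A''$, the event $T(4r,Mr/4)$ occurs.
\end{proof}

Let $J=1+j_0(1+2\log K/\log M)$. For $a\ge1$, consider the annuli $A=A_w(r,Mr)$ with $r$ a power of $M$ and $Ka\le r\le b/K$. Let $\cT_w(a,b)$ be the event that $\cT(A)$ occurs for all but at most $J$ of them, and define $\cN_w(a,b)$ in the same way. Both are determined by the labels in $A_w(a,b)$.

The annuli are disjoint, and the number of ways to choose the exceptions is polynomial in $\log(b/a)$. Given $\ep>0$, we can therefore fix $M$ so large that
\begin{equation}\label{multi}
\P(\cT_w(a,b))\le C(a/b)^{2-\ep},\qquad \P(\cN_w(a,b))\le C(a/b)^{2+\kappa}\pi(a,b).
\end{equation}
Here $C$ depends on $\ep$. A box of radius at most $a$ meets at most two of the annuli, and \eqref{multi} remains true if these are disregarded.

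For an exact extreme point, the loss of $\ep$ can be removed. Let $\cX(n)$ be the event that, for some $n$-admissible $F\subset B(n)$, a component $W$ of $B(n)\setminus F$ meets the boundary of $B(n)$ and has last vertex $0$.

\begin{lem}\label{exact}
$\P(\cX(n))\le Cn^{-2}$.
\end{lem}

\begin{proof}
Let $n$ be large and $(q,v)=(q_n,p_n)$. Fix $\theta>0$ with $\theta(3+6/\kappa)\le c_0/8$, and use \eqref{multi} with $\ep=\theta/4$. Let $d_0$ be a power of $2$ of order $n^{c_0/8}$. By a \emph{scale} we mean a power of $2$ in $[d_0,c_1n]$. For a scale $d$ put
$$\eta=(d/n)^\theta,\qquad\rho_d=\eta d,\qquad\ell_d=\eta^{1+3/\kappa}d\ge1.$$
The constant $c_1$ is small enough that $\eta\le1/100$ and that Lemma \ref{important} applies. Call $d$ \emph{defective} if one of the following holds:
\begin{itemize}
\item (a) $A(d/4,8d)$ contains an $\ell_d$-important edge;
\item (b) $\cA_6$ occurs at parameter $q$ in $A_w(25\ell_d,\rho_d)$ for some $w\in A(d,2d)$;
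\item (c) $\cT_w(3\rho_d,d/4)$ occurs for some $w\in(\{0\}\times\rho_d\Z)\cap A(d/2,4d)$.
\end{itemize}
This depends only on the labels in $A(d/8,16d)$. The three events have probability at most $C\eta^{-2-6/\kappa}(d/n)^{c_0}$, $C\eta$ and $C\eta^{1-\ep}$ respectively. Hence
$$\P(d\text{ is defective})\le C(d/n)^{\theta/2}.$$
We also declare the largest scale to be defective, which only changes $C$.

By Lemma \ref{one}(i), $\cX(n)$ implies $\cT_0(a,n)$ for every $a\ge1$. So the probability that $\cX(n)$ occurs and $B(8d_0)$ contains a wild edge is at most
$$Cd_0^2\,n^{-c_0}(d_0/n)^{2-\ep}\le Cn^{-2}.$$

Suppose now that $\cX(n)$ occurs and that $B(8d_0)$ has no wild edge. Let $D$ be the smallest defective scale. We claim that $T_0(D/8)$ occurs at parameter $q$. Given this, independence, Lemma \ref{tip} and the bound on $\cT_0(16D,n)$ show that the remaining probability is at most
$$C\sum_D D^{-2}(D/n)^{\theta/2}(D/n)^{2-\ep}\le Cn^{-2}.$$

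To prove the claim, let $F'$ be the set of vertices of $F\cap B(4D)$ joined to the boundary of $B(4D)$ by a $q$-open path. For $x\in F\cap B(2D)$, take a minimal path in $F$ from $x$ to the boundary of $B(n)$, and let $\lambda_x$ be its part up to the first visit to $F'$. Every wild edge $e$ of $B(4D)$ lies in $A(d/4,8d)$ for some scale $d<D$. If $e$ is on the path, then by Lemma \ref{reroute} the part before $e$ lies in $B_e(\ell_d)$, for each such $d$. It follows that $x\in F'$ if $|x|\le4d_0$, and that $\diam\lambda_x\le3\ell_d$ if $x\in A(d/2,4d)$ with $d<D$. Define $W^+$ from these paths as in the proof of Lemma \ref{one}.

The set $F'\cap B(D/8)$ is anchored. If the claim fails, some path in $B(D/8)\setminus F'$ joins $0$ to a vertex $z\notin W$ with $z_1\ge0$. Let $w$ be its final vertex in $W^+$. In $B(2d_0)$ we have $W^+=W$, and all outside neighbours of $W$ belong to $F'$. So $|w|>d_0$, and $w\in A(d,2d)$ for a scale $d<D$.

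Since (b) fails, Lemma \ref{leak} gives $|z-w|\le\rho_d$. Thus $W$ comes within distance $2\rho_d$ of $z$. As $W\subset\{x_1\le0\}$ and $z_1\ge0$, it comes within distance $3\rho_d$ of one of the centres in (c). By Lemma \ref{one}(i), (c) holds. This contradicts $d<D$.
\end{proof}

\subsection{The upper bounds}

We now return to the frozen process.

\begin{lem}\label{process}
Let $1\le a\le b\le N/4$, and suppose that no vertex of $B_w(b)$ is frozen at time $q_b$. Let $W$ be a cluster of the process at some time $t\ge p_a$, disjoint from $F_{p_a}$, which meets $B_w(a)$ and the boundary of $B_w(b)$.
\begin{itemize}
\item (i) If $W\subset\{x_1\le w_1+a\}$, then $\cT_w(a,b)$ occurs.
\item (ii) If an edge of $B_w(a)$ joins $W$ to a connected set which avoids $W\cup F_{p_a}$ and meets the boundary of $B_w(b)$, then $\cN_w(a,b)$ occurs.
\end{itemize}
\end{lem}

\begin{proof}
All $q_b$-open edges of $B_w(b)$ are open at time $q_b$. So in this box the boundary edges of every later cluster are $q_b$-closed.

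Consider the annuli $A=A_w(r,Mr)$ in the definition of the two events. If at least $j_0$ of the clusters frozen at time $1$ meet $B_w(r)$, then (D1) gives $j_0$ disjoint $q_b$-closed arms. In that case $\cT(A)$ and $\cN(A)$ both occur.

Among the other annuli, discard the largest. Fewer than $j_0$ frozen clusters in total meet the boxes $B_w(Mr)$ of the remaining ones. Discard also each $r$ for which one of these clusters freezes in $(p_{Kr},p_{r/K}]$. Two such intervals can intersect only if the ratio of their values of $r$ is less than $K^2$. So at most $J$ annuli are discarded.

For every annulus left, $F_{p_{Kr}}$ and $F_{p_{r/K}}$ have the same restriction $F$ to $B_w(Mr)$. This set is $Kr$-admissible and disjoint from $W$. A $p_{r/K}$-open edge of the box with no endpoint in $F$ is open at time $p_{r/K}\le t$, and so does not belong to $\partial W$. Hence Lemma \ref{one} applies.
\end{proof}

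\begin{lem}\label{near}
Let $m\ge1$, and let the event $E$ be determined by the labels in $B(m)$. Then
$$\P\big(E,\ F_1\cap B(m)\ne\emptyset\big)\le C\,\P(E)\,\pi(m,N).$$
\end{lem}

\begin{proof}
\emph{Step 1: late freezing.} For $1\le n\le N$ we construct an event $\cL_n$, independent of the labels in $B(n)$, which occurs whenever a cluster meeting $B(N)$ freezes after time $p_n$, and which satisfies
\begin{equation}\label{late}
\P(\cL_n)\le C(n/N)^{\kappa/2}\pi(n,N).
\end{equation}
We may assume that $\delta=n/N$ is small. Put $\ep=\kappa/20$ and $b=\delta^\ep N$.

If a vertex of $B(5N)$ is frozen at time $q_b$, then $B(8N)\setminus B(n)$ contains a $q_b$-open path of diameter at least $N/4$. By (F4) this event has probability at most $C\delta$, and we include it in $\cL_n$.

Suppose that no such vertex exists, and that a cluster meeting $B(N)$ freezes after $p_n$. It is formed by an edge $e$ joining two unfrozen clusters $W$ and $W'$, with $\diam W'\le\diam W<N$. Choose $z\in n\Z^2$ with $e$ in $B_z(2n)$. Let $D$ be the smallest number of the form $2^in$, $i\ge0$, which is at least $\min(1+\diam W',b)$. By Lemma \ref{process}(ii), $\cN_z(2n,D/10)$ occurs.

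If $D<b$, then adding a set of diameter less than $D$ raises the width or the height of $W$ to at least $N$. Up to a symmetry of the lattice, $W'$ sticks out to the left of $W$, and the width of $W$ is between $N-D$ and $N$. Choose $y\in D\Z^2$ nearest to the last vertex of $W$. Then
$$|y_1-z_1-N|\le6D,\qquad W\subset\{z_1-3D\le x_1\le y_1+3D\}.$$
By Lemma \ref{process}(i), $\cT_y(3D,b)$ and the mirror image of $\cT_z(3D,b)$ occur.

We include in $\cL_n$ all these combinations of events, disregarding the annuli that meet $B(n)$. The events in one combination are independent. There are at most $C(N/n)^2$ choices of $z$, and then at most $CN/D$ choices of $y$. By \eqref{multi}, a given $D\le2b$ contributes at most
$$C\Big(\frac Nn\Big)^2\frac ND\Big(\frac nD\Big)^{2+\kappa}\pi(n,D)\Big(\frac Db\Big)^{4-2\ep}
\le C\delta^{-6\ep}\Big(\frac nD\Big)^{\kappa}\Big(\frac DN\Big)^{1/2}\pi(n,N).$$
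Here we used $\pi(n,D)\le C(N/D)^{1/2}\pi(n,N)$. The right side is at most $C\delta^{\kappa-6\ep}\pi(n,N)$, and there are at most $C\log(1/\delta)$ values of $D$. This proves \eqref{late}.

\smallskip
\emph{Step 2: summing over freezing times.} We may assume $m\le N/4$. Let $n_i=2^im$, and choose $I$ with $N/8<n_I\le N/4$. Suppose that a cluster meeting $B(m)$ freezes at time $t$.

If $t>p_m$, then $\cL_m$ occurs. If $p_{n_{i+1}}<t\le p_{n_i}$ with $i<I$, then $A(m,n_i)$ has a $p_{n_i}$-open arm and $\cL_{n_{i+1}}$ occurs. If $t\le p_{n_I}$, then $A(m,n_I)$ has a $p_{n_I}$-open arm. In each case the events are independent of each other and of $E$. By (F2) and \eqref{late}, the total probability is at most
$$C\,\P(E)\,\pi(m,N)\sum_{i\le I}(n_i/N)^{\kappa/2}\le C\,\P(E)\,\pi(m,N).$$
\end{proof}

Lemma \ref{near} with $m=1$ gives the upper bound in \eqref{main2}. If $\cC^{(N)}$ is not frozen, all its outside neighbours are frozen at time $1$. So the lemma also gives the upper bound in \eqref{main1} for bounded $k$.

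Let $k<N$ be large, and suppose that $W=\cC^{(N)}$ has diameter $k$. At the cost of a factor $2$ we may assume that its width is $k$. Let $y$ be its last vertex, and $z$ the highest of its leftmost vertices. Then $y,z\in B(k)$ and $y_1-z_1=k$, which leaves at most $Ck^3$ pairs. We show that each pair has probability at most $Ck^{-4}\pi(k,N)$.

For a power of two $b\le k/4$, define
$$\cE_y(b)=\bigcup_{n=1,2,4,\dots,b}\cX_y(n)\cap\cN_y(2n,b).$$
Here $\cX_y(n)$ is the translate of $\cX(n)$, and $\cX_y(1)$ is taken to be certain. This event is determined by the labels in $B_y(b)$. By Lemma \ref{exact} and \eqref{multi},
$$\P(\cE_y(b))\le C\sum_n n^{-2}(n/b)^{2+\kappa}\le Cb^{-2}.$$
Let $\cE_z(b)$ be the mirror-image event at $z$.

We check that both events occur if no vertex of $B(2k)$ is frozen at time $q_b$. Let $n<b$ be the smallest power of two such that an edge of $B_y(2n)$ joins $W$ to a cluster which freezes after $p_{2n}$. Put $n=b$ if there is none. Then $\cN_y(2n,b)$ occurs by Lemma \ref{process}(ii). If $n\ge2$, then by minimality each edge of $\partial W$ in $B_y(n)$ has an endpoint in $F_{p_n}$. This set is $n$-admissible in $B_y(n)$, so $\cX_y(n)$ occurs. The same argument applies at $z$.

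Let $b_0$ be the largest power of two not exceeding $k/4$. By Lemma \ref{near} with $m=2k$, the case where no vertex of $B(2k)$ is frozen at time $q_{b_0}$ contributes at most $Ck^{-4}\pi(k,N)$.

In the other case, let $b<b_0$ be the largest power of two such that no vertex of $B(2k)$ is frozen at time $q_b$, or $b=1$ if there is none. Then $\cE_y(b)$ and $\cE_z(b)$ occur, and some vertex of $B(2k)$ is frozen at time $q_{2b}$. So $B(4N)$ contains a $q_{2b}$-open path of diameter at least $N/10$ which avoids $B_y(b)\cup B_z(b)$. By independence and (F4), this case contributes at most
$$C\sum_b b^{-4}(N/b)^2e^{-cN/b}\le CN^{-4}\le Ck^{-4}\pi(k,N).$$
This proves the upper bound in \eqref{main1}.

\subsection{The lower bounds}

Fix $s\in(1/2,p_N)$. In this subsection `open' and `closed' refer to the parameter $s$. Let $k<N$ be larger than a suitable constant, and put $\ell=k/100$. We build a hole of diameter exactly $k$, and arrange that the cluster around it freezes at time $s$.

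\smallskip\noindent
\emph{The two ends of the hole.} Let $\beta$ be the innermost closed circuit around $0$ in $A(2\ell,3\ell)$, and $I$ the set of vertices inside it. Let $\alpha^+$ and $\alpha^-$ be the rightmost open paths in the strip $-\ell\le x_1\le0$ which run outside $\beta$, from the top and the bottom of $B(7\ell)$ respectively, to a neighbour of $I$. Let $\Sigma$ consist of $I$, $\alpha^\pm$, and the part of $B(7\ell)$ to their right.

We say that there is a \emph{cap} at $0$ if $\beta$ and $\alpha^\pm$ exist and an open path in $\Sigma$ joins $\alpha^+$ to $\alpha^-$. This has probability at least $c$: condition on $\beta$, and apply RSW to the strip and to $A(6\ell,7\ell)$. Since the paths are extremal, conditioning on $\Sigma$ and on the states of its edges does not affect the edges to the left of $\Sigma$ (other than those crossed by $\beta$) or outside $B(7\ell)$.

Remove from $\Sigma$ the open cluster of $\alpha^\pm$ in $\Sigma$. Let $X$ be the largest first coordinate in the component that contains $I$. Then $\ell\le X\le7\ell$.

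For an integer $j\in[k/3,k/2]$, let $E_j$ be the event that there is a cap at $(j,0)$ and a mirror-image cap at $(-\lfloor k/2\rfloor,0)$, whose values $X$ and $X'$ satisfy
$$j+\lfloor k/2\rfloor+X+X'=k.$$
The two caps are independent and their laws do not depend on $j$. Each pair $(X,X')$ satisfies the equation for exactly one $j$. Hence
\begin{equation}\label{shift}
\sum_j\P_s(E_j)=\P_s(\text{there is a cap at }0)^2\ge c.
\end{equation}

\smallskip\noindent
\emph{The hole.} On $E_j$, join the caps by open paths in the two strips $4\ell\le\pm x_2\le5\ell$, and by closed paths in the two strips $\ell\le\pm x_2\le2\ell$. Each path is stopped when it first meets a cap. The open paths then end on the paths $\alpha^\pm$, and the closed ones end on the circuits $\beta$. We call the union of the two open paths and the open paths of the caps the \emph{ring}. It lies in $B(0.58k)$.

Suppose that an open cluster $\Phi$ contains all vertices of the ring. We claim that the component $W$ of $0$ in $\Z^2\setminus\Phi$ has diameter $k$.

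The closed paths keep $\Phi$ away from both sets $I$ and from the region between them that contains $0$. So all these belong to $W$. Consider the right cap. The part of $\Sigma$ enclosed by $\beta$, $\alpha^\pm$ and the path joining $\alpha^\pm$ can be entered by $\Phi$ only through these open paths, and by $W$ only from $I$. So the largest first coordinate in $W\cap\Sigma$ is $j+X$.

The part of $W$ outside the caps lies in the region bounded by the two long open paths, the paths $\alpha^\pm$ and the circuits $\beta$. From a vertex of this region with $x_1>j$, a horizontal ray to the right can leave the region only by entering $I$. Such a vertex is therefore not rightmost in $W$. The same holds on the left. So $W$ has width $k$, and its height is at most $14\ell$. This proves the claim.

\smallskip\noindent
\emph{Freezing the ring.} We add further paths, in one of two ways.

Suppose that $k\le N/2$. Place a cross as in (F5), with $R=N/100$, at $(N/2,0)$, and require a given edge $e$ to be a junction. Join the ring by an open path to an open circuit in $A(0.36N,0.38N)$. Extend the open arms of $e$ to this circuit and to the line $x_1=1.05N$. Surround all this by a closed circuit $\Pi$ in $[-0.4N,1.2N]\times[-0.4N,0.4N]$, and extend the closed arms of $e$ vertically to $\Pi$.

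Suppose that $k>N/2$. Place crosses with $R=\ell/2$ at $(0,\pm4.5\ell)$. Require a given edge $e$ of the upper cross to be a junction, and the lower cross to contain a closed junction. The two long paths of the ring now pass through these junctions, and are open elsewhere. Join the left and right parts of the upper path by open paths to the lines $x_1=-0.6N$ and $x_1=0.6N$ respectively. Surround all this by a closed circuit $\Pi$ in $[-0.8N,0.8N]\times[-0.4N,0.4N]$. Extend the closed arms of the two junctions vertically, to each other and to $\Pi$.

In both cases the open and the closed paths can be placed in disjoint corridors outside the central squares of the crosses. The only connection between different scales is the open path from the ring to distance $0.38N$ in the first case, which costs $c\,\pi(k,N)$. We use (F1), (F2), (F5) and the FKG inequality for locally monotone events \cite[Lemma 3]{Ke}. (They are applied after resampling the edges of the caps, and the paths are then stopped at the caps.) Given the caps, the construction thus has conditional probability at least
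$$c\,\pi_4(N)\,\pi(k,N).$$
It does not involve the label of $e$, and there are at least $cN^2$ choices for $e$.

Suppose that the construction succeeds and that $\tau_e=s$. Before time $s$, the vertical closed path divides the inside of $\Pi$ into two parts of diameter less than $N$. So nothing inside $\Pi$ has frozen, and all edges there with label less than $s$ have opened. At time $s$ the edge $e$ opens, and its whole $s$-cluster $\Phi$ freezes. This cluster contains every vertex of the ring. The component of $0$ in the complement of $\Phi$ has diameter $k<N$, so nothing in it ever freezes, and it equals $\cC^{(N)}$.

The edge $e$ is the one whose opening freezes the cluster adjacent to $\cC^{(N)}$. Different edges $e$ therefore give disjoint events. Summing over $e$ and integrating over $\tau_e$, we obtain for each $j$
$$\P\big(\diam\cC^{(N)}=k\big)\ge cN^2\pi_4(N)\,\pi(k,N)\int_{1/2}^{p_N}\P_s(E_j)\,ds.$$
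We average over the at most $k$ values of $j$. By \eqref{shift} and (F2), this gives the lower bound in \eqref{main1}.

For bounded $k$, replace the caps and the ring by a fixed configuration. Take a horizontal segment of $k+1$ vertices containing $0$, with closed boundary edges, and an open circuit through the vertices at distance $1$ from it. The first construction then gives probability at least $c\,\pi(0,N)\ge c'\pi(k,N)$. If instead the long open path starts at the origin itself, the same construction makes the origin freeze, with probability at least $c\,\pi(0,N)$. This is the lower bound in \eqref{main2}, and Theorem \ref{mainthm} is proved. $\square$

\end{document}
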